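# Plaquette and Dimer Order in the Spin-Orbital Model on the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove long-range order in the square-lattice spin-orbital model in two regimes of exchange anisotropy. Near the Ising limit we obtain the phase diagram for every ratio of the transverse spin and isospin couplings. When these are equal, the ground state is a plaquette crystal for 0 < J/V < 3/20 and a columnar dimer crystal for 3/20 < J/V < 1/4. The Stripe×Stripe state proposed by Zasinas, Sushkov and Oitmaa is not selected. At J = V/4, with Ising isospins, we find the exact ground states all the way to isotropic spin exchange. From them we obtain stable crystals of singlet dimers and singlet plaquettes, both of which occur with full SU(2) spin symmetry. The dimer pattern is the one found numerically at the SU(4) point, which itself lies outside the range of our proofs.

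## I. INTRODUCTION

A Mott insulator with one electron in two degenerate orbitals carries a spin S = 1/2 and an isospin T = 1/2 on each site. Their superexchange is described by the Kugel–Khomskii model [1]. Allowing for anisotropy, we write it as

$$H=\sum_b\left(J\,\mathcal S_b+J\,\mathcal T_b+V\,\mathcal S_b\mathcal T_b\right),\qquad \mathcal S_b=S^z_rS^z_{r'}+\tfrac x2F_b. \tag{1}$$

Here b = ⟨r,r′⟩ is a nearest-neighbor bond, J and V are positive, and $F_b=S^+_rS^-_{r'}+S^-_rS^+_{r'}$. The operator $\mathcal T_b$ is the isospin analogue of $\mathcal S_b$, with y in place of x. At x = y = 1 the symmetry is SU(2)×SU(2), and it rises to SU(4) when J = V/4.

A plaquette state [2,3] and a gapless liquid [4] have been proposed for the SU(4) point. Tensor-network calculations favor columnar dimers, with neighboring dimers built from complementary pairs of the four local states [5,6]. Zasinas, Sushkov and Oitmaa [7] studied (1) away from this point. For J < V/4 they expanded about x = y = 0 and argued that fluctuations select a Stripe×Stripe state, with spin stripes along one axis and isospin stripes along the other. In their picture this state melts as x grows, and anisotropic plaquette order appears at J/V ≈ 0.24.

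These conclusions are numerical or approximate. Exact valence-bond states are known for related models. Itoh [8] constructed them for special products of spin and orbital couplings. Jackeli and Ivanov [9] showed that directional Potts-like orbitals give an extensively degenerate set of dimer states. We know of no proof of plaquette or dimer order for (1) in two dimensions.

Our goal is to give such proofs. Section II establishes a criterion for long-range order. Section III treats 0 < J < V/4 at small x and y, where the expansion of Ref. [7] is controlled, and arrives at a different phase diagram. Section IV treats the neighborhood of J = V/4 without expanding in x. Section V gives our conclusions.

## II. THE STABILITY OF ORDERED STATES

We use V/4 as the unit of energy and put j = 4J/V, σ = 2Sᶻ and τ = 2Tᶻ. A *configuration* is a joint eigenstate of all σ and τ. Distances are taken in the maximum norm. The lattice is a large torus of N = L² sites, with L a multiple of a fixed integer.

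Let G be a finite set of crystalline states of period 4. Let $\Pi^g_r$ project on the support of the reduced density matrix of g ∈ G in the 9×9 box centered at r. We say that the model *orders in G with error η* if, for all sufficiently large β, every limit L → ∞ of the Gibbs states obeys

$$\sum_{g\in G}\langle\Pi^g_r\,\Pi^g_{r'}\rangle\ge1-\eta\qquad\text{for all } r,r'. \tag{2}$$

The bound passes to the ground states obtained as β → ∞. It says that arbitrarily distant regions are found in the same crystal. Our sets G are symmetry orbits, so (2) expresses spontaneous symmetry breaking.

Quantum Pirogov–Sinai theory [10–13] gives such bounds for perturbed classical models. We need a version that allows several energy scales and non-classical defects. We obtain it by combining the contours of Ref. [10] with Yarotsky's estimate for relatively bounded perturbations [14].

Let G consist of configurations, and fix a range ℓ. Let $Q^g_r$ be a diagonal projector depending on the sites within distance ℓ of r. It must equal 1 if the configuration agrees with g on these sites, and vanish unless it agrees with g within distance 4 of r. We say that r has *label* g if $Q^g_r=1$, and is *wrong* if $Q_r=1-\sum_gQ^g_r$ equals 1. Adjacent sites cannot have different labels.

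**Criterion.** Let $H=\text{const}+\sum_r(h_r+W_r)$, with Hermitian terms that are periodic in r and act within distance ℓ of r. Suppose that for some γ > 0:

(a) $h_r$ commutes with every $Q^g_{r'}$, satisfies $h_r\ge\gamma Q_r$, and annihilates any configuration that agrees with a member of G within distance ℓ of r;

(b) $\pm W_r\le\varepsilon(\gamma+h_r)$.

Then (2) holds for the $Q^g_r$, provided ε is below a positive constant depending only on η, ℓ, G and the period.

*Proof.* Drop the constant and choose t ≥ 2. For β ≥ t/γ, write β = MT with M an integer and t ≤ γT ≤ 2t. Inclusion–exclusion gives $e^{-TH}=\sum_IK_I$, where I runs over sets of sites and

$$K_I=\oint\prod_{r\in I}\frac{dz_r}{2\pi i\,z_r(z_r-1)}\;\exp\Big[-T\Big(\sum_rh_r+\sum_{r\in I}z_rW_r\Big)\Big].$$

We integrate over the circles $|z_r|=1/(t\varepsilon)>1$.

Apply $K_I$ to a configuration c. Every $Q^g_r$ farther than 2ℓ from I is conserved. Let m be the number of wrong sites of c that are this far from I. On the corresponding invariant subspace, the Hermitian part of the operator in parentheses is at least γm/2 − γ|I|/t. Hence, for ε small enough,

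$$|\langle c'|K_I|c\rangle|\le\Big(\frac{e^2t\varepsilon}{1-t\varepsilon}\Big)^{|I|}e^{-tm/2}\le e^{-t(|I|+m)/2}. \tag{3}$$

Let A be the union of I and the wrong sites of c. Sites farther than 2ℓ from A keep their labels and are frozen. By (a), the $h_r$ farther than 3ℓ from A act as zero. The matrix element therefore factorizes over the connected components of the set B of sites within distance 5ℓ of A. Each factor obeys (3) with its own I and m, and its component has at most (14ℓ+1)²(|I|+m) sites.

Insert configurations between the M factors of $\mathrm{Tr}\,(e^{-TH})^M$. Call the space-time cell (r,n) excited if r belongs to the set B of step n. Every other cell has a label, and the configuration within distance 3ℓ of it is that of the label. A *contour* Y is a connected component of excited cells, together with its boundary labels. The data inside different contours are thus summed independently, subject only to matching labels. There are at most 2·4² choices per cell. The trace becomes a sum over matching contours, with a product of weights bounded by

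$$e^{-\kappa|Y|},\qquad \kappa=\frac{t}{2(14\ell+1)^2}-\ln32 .$$

We now use the Pirogov–Sinai theorem for complex weights [15], in the form for $\mathbb Z^2\times\mathbb Z_M$ given in Ref. [10], Secs. 5–7. It applies to periodic weights obeying this bound, once κ exceeds a constant independent of M. It states that the periodic state converges as L → ∞ to an average of pure phases, one for each member of a nonempty set of labels. The phase with label g has a convergent cluster expansion about the contour-free configuration g. In particular, the expectation of $Q^g_rQ^g_{r'}$ in that phase tends to 1 as κ → ∞, uniformly in M, r and r′, and those with other labels tend to 0. Choosing first t and then ε proves the criterion. ∎

Conditions (a) and (b) also have an elementary consequence. Comparison with the energy of a member of G shows that *every* ground state on the torus has a density of wrong sites at most 2ε/(1−ε).

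Two remarks make the criterion easy to apply. First, suppose we have non-negative diagonal local terms whose common zeros on the infinite lattice are exactly G. We take $h_r$ to be their average over a large fixed box about r. By compactness, (a) holds with γ proportional to the smallest nonzero value of a term.

Second, let Π be a projector with $E(1-\Pi)\le h_r$, and let ΠWΠ = 0. Since $|\langle\psi|W|\psi\rangle|\le2\|W\|\,\|\psi\|\,\|(1-\Pi)\psi\|$, we have

$$\pm W\le\frac{\|W\|}{\sqrt{\gamma E}}\,(\gamma+h_r). \tag{4}$$

The case of weak quartic interaction follows at once. For J > V/4 the Ising energy has only the four Néel×Néel minima, and the model orders in them at small x and y, in agreement with Ref. [7].

## III. STRONG QUARTIC INTERACTION, 0 < J < V/4

Fix 0 < j < 1 and the ratio 0 < y/x ≤ 1, and let x be small. The case y > x follows by interchanging spin and isospin. Put

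$$p=\frac{1+j}2,\qquad q=\frac{1-j}2 .$$

The Ising part H₀ has two kinds of lowest-energy bonds. An *s-bond* has antiparallel spins and parallel isospins, and a *t-bond* has the reverse. We assign them energy zero. The other bonds are *excited*: they cost p if both pairs are parallel and q if both are antiparallel.

A spin exchange has amplitude xp on a bond with parallel isospins and −xq otherwise. The same holds for isospin exchange with y. The simultaneous exchange has amplitude xy.

A bond is excited exactly when $\rho_r=(-1)^{r_1+r_2}\sigma_r\tau_r$ differs at its ends. The ground space of H₀ thus has uniform ρ and arbitrary σ. Every elementary square then has an even number of s-bonds.

### A. The effective Hamiltonian

We use a finite-depth version of the transformation of Ref. [12]. For k = 1,…,4 in turn, write the part of order $x^k$ as a sum of terms $x^kY$, each supported in a box X. Let $H_X$ be the Ising energy of the bonds touching X, and let $P_X$ project on its kernel. Conjugate by the gates

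$$\exp\big(x^k[H_X^{-1}(1-P_X)YP_X-\text{h.c.}]\big),$$

arranged periodically in finitely many layers. This removes $(1-P_X)YP_X+\text{h.c.}$ and otherwise changes only higher orders. We are left with H₀, terms $P_XYP_X$, terms $(1-P_X)Y(1-P_X)$, and local remainders O(x⁵). All ranges are bounded independently of x.

Call a term *negligible* if it is O(x) and annihilates states with no excited bond nearby. Such terms obey (b) with ε = O(x). The terms $(1-P_X)Y(1-P_X)$ are negligible.

Each $P_XYP_X$ is a sum, over the two signs of ρ, of a projector on locally uniform ρ times an operator on σ. Enlarging the box in that projector changes the term by a negligible one. Expand the operators on σ in products of Pauli matrices and collect equal products. This shows that, up to negligible terms, only the restriction $H_{\rm eff}$ to the ground space matters, and we may use any local expression for it.

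Let P project on the ground space, R = (1−P)/H₀ and $\tilde V=H-H_0$. Since $P\tilde VP=0$, Bloch's effective Hamiltonian [16] is

$$H_B=P\big(-\tilde VR\tilde V+\tilde VR\tilde VR\tilde V-\tilde VR\tilde VR\tilde VR\tilde V+\tilde VR^2\tilde VP\tilde VR\tilde V+\dots\big)P .$$

It is similar to $H_{\rm eff}$ through the ground-space block of our unitary, which is 1 + O(x²).

A process within the ground space flips spins and isospins on the same set of sites, and conserves total Sᶻ and Tᶻ. Through third order, one of the two species is exchanged at most once. If it is exchanged once, the flipped set is a bond with both pairs antiparallel, which is impossible. So these processes are diagonal. On a bipartite lattice a diagonal process has an even number of exchanges of each species.

The first and third orders therefore vanish, and the second order E₂ is diagonal. At fourth order $H_B$ and $H_{\rm eff}$ differ by a commutator with E₂, so their diagonal elements agree.

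### B. Second order

Let a bond b have n and n′ bonds of its own type at its two ends, counting itself. Exchanging it excites the six adjacent bonds, at a cost p for each of the same type and q for each of the other type. The total cost is $(D_n+D_{n'})/2$, where $D_n=3+(2n-5)j$. Writing $z_b=x$ on s-bonds and $z_b=y$ on t-bonds, we get

$$E_2=-p^2\sum_b\frac{2z_b^2}{D_n+D_{n'}} .$$

This reproduces the single-flip gap of the stripe state found in Ref. [7]. It can also be minimized over all configurations. Let $n_r$ be the number of s-bonds at r. Then, identically,

$$E_2=-p^2\sum_rf(n_r)+p^2\sum_b\frac{z_b^2\,(D_n-D_{n'})^2}{2D_nD_{n'}(D_n+D_{n'})}, \tag{5}$$

where $f(n)=x^2w(n)+y^2w(4-n)$, $w(n)=n/(2D_n)$ and w(0) = 0. The last sum vanishes exactly when $n_r$ is constant. Each constant value occurs:

- For n = 4 we have the Néel×Ferro state, and for n = 0 its counterpart with the species interchanged.
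- For n = 1 the s-bonds form a dimer covering. A square containing one dimer must contain the opposite one. Dimers thus repeat along straight columns, and columns of different orientation cannot cross. The covering is columnar.
- For n = 3 the t-bonds form a columnar covering.
- For n = 2 there are many configurations, including Stripe×Stripe.

It remains to maximize f. The increments $d_n=w(n)-w(n-1)$ are

$$d_1=\frac1{6(1-j)},\quad d_2=\frac{3-5j}{6(1-j)(3-j)},\quad d_3=\frac{3-5j}{2(9-j^2)},\quad d_4=\frac{3-5j}{6(1+j)(3+j)},$$

and $f(n)-f(n-1)=x^2d_n-y^2d_{5-n}$.

For j > 3/5 we have d₂ < d₃ < 0 and d₄ < 0. The maximum is at n = 1, with a tie at n = 3 only when y = x.

For j < 3/5 we have d₁ > d₂ > d₃ > d₄ > 0, so f is strictly concave and f(2) > f(1). The maximum moves from n = 4 to n = 3 and then to n = 2 as y²/x² passes

$$R_1=\frac{d_4}{d_1}=\frac{(3-5j)(1-j)}{(1+j)(3+j)},\qquad R_2=\frac{d_3}{d_2}=\frac{3(1-j)}{3+j}. \tag{6}$$

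If n = 2 is not a maximum, the minimizers form a finite set. The Ising bond energies and the terms of (5), measured from their minima, give (a) with γ ∝ x². All other terms are negligible or O(x⁴), so (b) holds with ε = O(x).

### C. Fourth order

Now let n = 2 be the unique maximum. Call a site *balanced* if $n_r=2$, that is, if its four neighboring σ sum to zero. A balanced site is *straight* if its s-bonds are collinear and *bent* otherwise.

In the stripe state, flipping both species along an entire diagonal keeps all sites balanced. Second order therefore does not select the stripes, even though a single flip costs energy.

We compute the diagonal fourth-order energy of a cluster of balanced sites. Put D = D₂ = 3 − j. There are three classes of processes.

*(i) Exchanges on one bond, or on two bonds sharing a site.* Amplitudes and denominators depend only on the types of these bonds and on the numbers of s- and t-bonds leaving each site. These numbers are fixed, and each site has one ss, one tt and four st pairs of bonds. This class contributes a constant.

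*(ii) Two disjoint bonds b and b′, each exchanged twice.* With both exchanged, the energy is 2D − δ. Each bond linking b to b′ adds to δ:

- 2p if all three bonds have the same type;
- 2q if only the link has a different type;
- p + q = 1 if b and b′ have different types.

The four orderings and the last term of $H_B$ give $-p^4z_b^2z_{b'}^2\,\varphi(\delta)$, where

$$\varphi(\delta)=\frac4{D^2(2D-\delta)}-\frac2{D^3}=\frac{2\delta}{D^3(2D-\delta)} .$$

If each link is counted separately, the sum is again constant, because the types of the bonds adjacent to a link are fixed. A correction arises only for opposite sides of a square, which have two links with equal δ. It involves

$$\Gamma(\delta)=\varphi(2\delta)-2\varphi(\delta)=\frac{2\delta^2}{D^3(D-\delta)(2D-\delta)} .$$

This function has non-negative Taylor coefficients, so it is increasing and convex on (0,D).

*(iii) Four exchanges of one species around a square.* The first and third intermediate energies equal D.

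- On an ssss square there are 8 spin sequences, with amplitude x⁴p⁴ and middle energy 8q. On a tttt square the same holds for isospins.
- On an stst square each species has 4 sequences, and on an sstt square each has 2. The amplitude is x⁴p²q² or y⁴p²q². In the middle state two diagonal sites are flipped, at energy 4.

With ζ = x⁴ + y⁴, classes (ii) and (iii) give the following energies per square:

$$\begin{aligned}
e_{ssss}+e_{tttt}&=-\zeta\,\big[2p^4\Gamma(2p)+p^4/(qD^2)\big],\\
e_{stst}&=-\zeta\,\big[p^4\Gamma(2q)+p^2q^2/D^2\big],\\
e_{sstt}&=-2x^2y^2p^4\Gamma(1)-\zeta p^2q^2/(2D^2).
\end{aligned} \tag{7}$$

As a check, the same three classes applied to the Néel×Ferro state at j = y = 0 give the known Heisenberg–Ising series −x²/6 + x⁴/1080 [17].

Now count the corners at which two bonds of equal type meet. A bent site has one ss corner and one tt corner, and a straight site has none. An ssss square has four ss corners, a tttt square four tt corners, an sstt square one of each, and an stst square none. The diagonal fourth-order energy is therefore

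$$E_4=\text{const}+u\,N_{\rm straight}+v\,N_{sstt}, \tag{8}$$

apart from local terms that vanish unless an unbalanced site is nearby. The coefficients are

$$u=\frac{e_{stst}}2-\frac{e_{ssss}+e_{tttt}}4=\frac\zeta2\Big[p^4\big(\Gamma(2p)-\Gamma(2q)\big)+\frac{p^2(p^2-2q^3)}{2qD^2}\Big],$$

$$v=e_{sstt}-\frac{e_{stst}}2-\frac{e_{ssss}+e_{tttt}}4=p^4\Big[\frac\zeta2\big(\Gamma(2p)+\Gamma(2q)\big)-2x^2y^2\Gamma(1)+\frac{\zeta}{4qD^2}\Big].$$

We have u > 0 because p > 1/2 > q. We have v > 0 by the convexity of Γ and ζ ≥ 2x²y².

At the minimum of (8), each site joins an ssss square to a diagonally opposite tttt square. This fixes the bond pattern up to four translations. We call it the *plaquette crystal*. In the Stripe×Stripe state every site is straight, so its energy per site is higher by u + O(x⁵).

Adding the terms of (8) to those used before gives (a) with γ ∝ x⁴. To check (b), let Π project on states with no excited bond and no unbalanced site nearby. Then $E(1-\Pi)\le h_r$ with E ∝ x².

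The diagonal terms omitted from (8) satisfy ΠWΠ = 0, and so do the off-diagonal ones. Indeed, if a finite nonempty set is flipped, the site just above a topmost flipped site has exactly one flipped neighbor. It cannot be balanced both before and after. Equation (4) gives ε = O(x⁴/x³) = O(x) for these terms, and the remainders O(x⁵) also give ε = O(x).

Finally, undoing the transformation changes each $\Pi^g_r$ by O(x). We have proved the following.

**Phase diagram near the Ising limit.** Fix η > 0, j and y/x ∈ (0,1] in one of the regions below, with R₁ and R₂ given by (6). For all sufficiently small x > 0 the model orders, with error η, in the listed states.

| J/V | y²/x² | Ordered states |
|---|---|---|
| between 0 and 3/20 | below R₁ | Néel×Ferro |
| between 0 and 3/20 | between R₁ and R₂ | columnar t-dimers |
| between 0 and 3/20 | above R₂, including 1 | plaquette crystal |
| between 3/20 and 1/4 | below 1 | columnar s-dimers |
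| between 3/20 and 1/4 | equal to 1 | columnar s-dimers and t-dimers |

## IV. THE NEIGHBORHOOD OF J = V/4

As j → 1, the energy D₁ needed to exchange an isolated s-dimer vanishes, and the preceding expansion fails. We now treat the spin exchange exactly.

### A. Exact ground states

Let j = 1, y = 0 and 0 < x ≤ 1. All τ are conserved. Call a bond *like* if its isospins are equal, and call the connected components of like bonds *clusters*. Let $\pi_b$ project on parallel spins, so that $\mathcal P_b=\pi_b+F_b$ is the spin permutation. Let $X_r$ be the sum of $\mathcal P_b$ over the like bonds at r. Then

$$H=\frac x2\sum_r(X_r+1)+(1-x)\sum_{b\ \rm like}\pi_b-\frac{1+x}2N. \tag{9}$$

We use Anderson's decomposition into stars [18], which is known to be exact on complete bipartite graphs (see Ref. [19]). The sum of the permutations of site r with any d other sites is $d/2+2\mathbf S_r\cdot\mathbf L$, where **L** is their total spin. It is at least −1. Equality requires d ≥ 1 and a state symmetric in the d spins. Both sums in (9) therefore consist of non-negative terms.

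Fix τ, and suppose that $X_{r'}\psi=-\psi$ for all r′ within distance 2 of r. Let r have d like neighbors. By symmetry, each of them, say a, has $\langle\mathcal P_{ra}\rangle=-1/d$. Using the same relation from the other end shows that a also has d like neighbors. So does every like neighbor a′ of a.

If d = 1, the cluster is a dimer in its singlet state. If d ≥ 2, choose a′ ≠ r and let a″ be any like neighbor of a′. The state is symmetric in a and a″, so $\langle\mathcal P_{ra''}\rangle=-1/d$. If a″ were not a like neighbor of r, the permutations of r with d+1 sites would have total expectation below −1, which is impossible.

Thus r and a′ have the same like neighbors. Two sites of the square lattice share at most two neighbors, so d = 2 and the cluster is an elementary square. Each of its diagonals carries spin 1, and $X_r=-1$ forces the total spin to vanish. We call this unique state the *plaquette singlet*.

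Let $\Pi^{\rm d}_r$ and $\Pi^{\rm p}_r$ project on states in which r belongs to a singlet dimer and a plaquette singlet, respectively. The argument involves finitely many sites, so for some c > 0

$$\sum_{|r'-r|\le2}(X_{r'}+1)\ge c\,(1-\Pi^{\rm d}_r-\Pi^{\rm p}_r). \tag{10}$$

Conversely, both singlets have $X_r=-1$. Hence at x = 1 the ground states are exactly the products of singlets on those isospin patterns whose clusters are all dimers or squares.

The dimer has $\langle\pi_b\rangle=0$, whereas the plaquette singlet has $\langle\pi_b\rangle=1/6$. For x < 1, therefore, only dimers remain. The same finite-dimensional argument gives (10) without $\Pi^{\rm p}_r$ once the nearby like-bond terms $\pi_b$ are added on the left.

Every square has an even number of like bonds, so a pattern of dimers is columnar, as in Sec. III. In a pattern of squares, the two sites along any side of a cluster are joined by a like bond. They belong to the next cluster, which forces a checkerboard of 2×2 blocks. With α the periodic sequence +,+,−,−, the two families are

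$$\tau_r=\alpha(r_1)(-1)^{r_2}\quad\text{and}\quad\tau_r=\alpha(r_1)\,\alpha(r_2), \tag{11}$$

together with their translates and rotations. Placing singlets on the clusters gives two sets of eight states, $G_{\rm d}$ and $G_{\rm p}$.

For every 0 < x < 1, the ground states of (9) are thus exactly $G_{\rm d}$. In the original units their energy per site is −(1+x)V/8.

### B. Stability

To apply the criterion to $G_{\rm d}$ or $G_{\rm p}$, rotate the singlet into the all-up state on every cluster of the chosen shape. These τ-controlled gates commute and have finite range.

Let $Q^g_r$ require that τ agree with g within distance 6 of r, and that all clusters meeting the 9×9 box be in their singlets. After the rotation it is diagonal, and it is bounded above by the rotated $\Pi^g_r$. The terms $X_r+1$ conserve τ and annihilate both singlets, so they commute with $Q^g_r$. For dimers, so do the like-bond terms $\pi_b$.

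First let 0 < x < 1, and build $h_r$ from the terms of (9). The dimer version of (10), with compactness for the τ patterns, gives (a) with γ ∝ x(1−x). The remaining terms have norm O(y + |1−j|). Hence (b) holds when this is a small multiple of x(1−x).

Near x = 1, dimers and squares compete. Up to a constant,

$$H=\tfrac12\sum_r(X_r+1)+\sum_rv_r+(\text{isospin exchange}),$$

$$v_r=-\tfrac12\sum_{b\ni r}\Big[(1-x)\,\tfrac{1+\tau\tau'}2F_b+(1-j)\big(\tfrac{\tau\tau'}4+\mathcal S_b\big)\Big].$$

Let Π project on states in which all sites near r belong to singlet dimers or plaquette singlets. By (10), violating Π costs an energy of order one.

Within the range of Π, the operator $\mathcal S_b$ has zero matrix elements on bonds between clusters. On bonds inside a cluster, $\langle\sigma\sigma'\rangle=\langle F_b\rangle$ equals −1 for a dimer and −2/3 for a square. So $\Pi v_r\Pi$ takes one of two values, according to the cluster of r:

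$$v_{\rm d}=\frac{1-x}2+(1-j)\frac{3+2x}8,\qquad v_{\rm p}=\frac{2(1-x)}3+(1-j)\frac{1+2x}6 .$$

Their difference is

$$\mu=v_{\rm d}-v_{\rm p}=\frac{(1-j)(5-2x)-4(1-x)}{24}. \tag{12}$$

Let $\Theta_r$ project on isospin patterns in which the cluster of r has the shape with the higher value. Build $h_r$ from the terms $\tfrac12(X_r+1)+|\mu|\Theta_r$. By (10) and (11), condition (a) holds with γ ∝ |μ| for the crystal of the other shape.

The leftover $W=v_r-\min(v_{\rm d},v_{\rm p})-|\mu|\Theta_r$ satisfies ΠWΠ = 0. So does each isospin exchange term. To see this, note that when all clusters are dimers or squares, the product of τ around every square is +1. Exchanging two unequal isospins reverses this product on a square containing only one of them.

All these terms have norm O(Δ), where Δ = (1−x) + |1−j| + y. Equation (4) then gives $\varepsilon=O(\Delta/\sqrt{|\mu|})$. This proves the following.

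**Phase diagram near J = V/4.** For every η > 0 there is ε₀ > 0 such that, for y ≥ 0, the following hold with error η.

1. If 0 < x < 1 and y + |1−j| ≤ ε₀ x(1−x), the model orders in the singlet-dimer crystals $G_{\rm d}$.
2. If 0 < x ≤ 1 and Δ² < ε₀|μ|, it orders in the singlet-plaquette crystals $G_{\rm p}$ when μ > 0, and in $G_{\rm d}$ when μ < 0.

In particular, take isotropic spins, x = 1, with y² ≪ |1 − 4J/V| ≪ 1. Then there are singlet plaquettes for J < V/4 and singlet dimers for J > V/4.

## V. CONCLUSIONS

We have established long-range order in the spin-orbital model near the Ising limit and near the line J = V/4, y = 0.

On the line x = y studied in Ref. [7], the small-x phases are a plaquette crystal for 0 < J/V < 3/20, columnar dimers for 3/20 < J/V < 1/4, and Néel×Néel for J/V > 1/4. The Stripe×Stripe state loses to the dimers at second order in the middle interval. In the first interval it loses to the plaquette crystal at fourth order. It cannot, therefore, be the small-x parent of the liquid phases proposed in that work.

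At J = V/4 and small y, columnar singlet dimers occur for every 0 < x < 1. They break both translations and the fourfold rotation. Neighboring dimers have opposite isospin, so they use complementary pairs of local states, with ordering wave vector (π/2, π). This is the pattern found numerically at the SU(4) point [5]. Here it is proved for a model with the same ratio J/V.

Our proofs do not reach x = y = 1, and they give no numerical values for the smallness thresholds. They also leave open narrow regions around the phase boundaries, including J = V/4 with x = y. The same two isospin patterns (11) appear in Secs. III and IV. This suggests a single plaquette–dimer boundary at small x = y that continues to J/V = 1/4 at x = 1, y = 0, but we have not proved that the two regimes are connected.
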